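# A short proof that the expected cost of random serial dictatorship can be estimated by sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis and Homrighausen proved that $O(n^3\varepsilon^{-2}\log(2/\delta))$ uniformly random agent orderings suffice to estimate the expected metric cost of random serial dictatorship within a factor $1\pm\varepsilon$, with probability at least $1-\delta$. We give a one-page proof of their theorem, for the same algorithm and with the same constants. It uses no earlier result about serial dictatorship. The idea is to track the square of the optimal cost plus the cost paid so far. The same quantity also gives a new estimator, based on non-uniform orderings, that needs only $O(n\varepsilon^{-2}\log(2/\delta))$ samples.

## 1. The theorem, prior work, and what is new

There are $n$ agents and $n$ items, located at points of a metric space. In *serial dictatorship* the agents act in a given order, and each takes a nearest free item. Ties are broken by any fixed rule that does not depend on the order of the agents still waiting. *Random serial dictatorship* (RSD) uses a uniformly random order.

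The cost of a matching is the sum of its distances. Let $C(\pi)$ be the cost of the matching produced by the ordering $\pi$, let $\mu=\mathbb E[C]$ for uniformly random $\pi$, and let $\mathrm{OPT}$ be the minimum cost of a perfect matching. A number $Q$ is an *$\varepsilon$-approximation* of $\mu$ if $|Q-\mu|<\varepsilon\mu$. In the degenerate case $\mu=0$ we require $Q=0$.

Computing $\mu$ exactly is #P-hard [3]. The main theorem of Caragiannis and Homrighausen is that it can be approximated by sampling.

**Theorem 1** ([3]). *Let $n\ge1$ and $\varepsilon,\delta\in(0,1]$, and let $k,\lambda$ be integers with*
$$k\ge \frac{4n^3}{\varepsilon^2},\qquad \lambda\ge\frac{4}{\ln(4/e)}\,\ln\frac2\delta .$$
*Run RSD independently $k\lambda$ times, in $\lambda$ groups of $k$ runs. With probability at least $1-\delta$, the median of the groups' average costs is an $\varepsilon$-approximation of $\mu$.*

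### Prior work

The bound $\mu\le n\cdot\mathrm{OPT}$ is due to Caragiannis, Filos-Ratsikas, Frederiksen, Hansen and Tan [2]; see also Gairing and Klimm [6]. Charikar, Haqi, Hastings, Huang and Ramakrishnan [4] recently showed that it is tight up to a factor $O(\sqrt{\log n})$. Anari, Charikar and Ramakrishnan [1] bounded the expected cost of RSD when it is stopped early. These results concern the first moment.

The difficulty in Theorem 1 is the second-moment bound $\mathbb E[C^2]\le n^3\,\mathrm{OPT}^2$. To my knowledge, the only previous proof is the one in [3], and Theorem 1 is the best previously known sample bound.

That proof is an induction over sub-instances. It removes the first agent and her item and expands the squared cost into three sums. It then estimates these separately, using three auxiliary claims. One claim compares the optimum of each sub-instance with the original optimum. Another, needed for the cross term, imports the theorem $\mu\le n\cdot\mathrm{OPT}$, which has its own inductive proof in [2].

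### What is new

**A simpler proof of Theorem 1 (Section 2).** We work with
$$Y_t=\mathrm{OPT}+(\text{cost of the first }t\text{ picks}).$$
Adding $\mathrm{OPT}$ makes the second moment satisfy a recurrence involving only itself: with $m$ agents waiting, it grows by a factor of at most $1+3/m$. These factors telescope. There are no sub-instances or residual optima to track, and no first-moment theorem is needed.

**A sharper second-moment bound.** The proof gives
$$\mathbb E[C^2]\le\left(\tbinom{n+3}{3}-3\right)\mathrm{OPT}^2,$$
which is asymptotically six times smaller than the bound in [3].

**An estimator with linearly many samples (Section 3).** Using $Y_t$ to bias the ordering reduces $n^3$ to $n$, and a plain average then suffices. The proof of Theorem 1 does not use this result.

Two ingredients are known, and both are proved in full below. Step 1 overlays a partial matching on a perfect one, an argument used in [1]. The resulting inequality is also implicit in the induction of [2], and [4] uses an analogue for the probabilistic serial rule. Step 3 is the standard median trick [7], which [3] also uses.

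## 2. Proof of Theorem 1

Consider the moment after $t<n$ picks. There are $m=n-t$ waiting agents. For each waiting agent $i$, let $x_i$ be her distance to the nearest free item. If she acts next, then $Y_{t+1}=Y_t+x_i$.

**Step 1: the waiting agents are close to free items.** We claim that, whatever the order so far,
$$\sum_{i\text{ waiting}}x_i\le Y_t. \tag{1}$$

Direct the edges of an optimal matching from agents to items. Direct the $t$ edges picked so far from items to agents. These arcs have total length $Y_t$. Every vertex has in-degree and out-degree at most one, so the arcs form disjoint paths and cycles.

A waiting agent $i$ has no incoming arc, so she starts a path of her own. The path ends at a free item, because every other vertex has an outgoing arc. By the triangle inequality, its length is at least $x_i$. Summing over these disjoint paths proves (1).

If $\mathrm{OPT}=0$, then (1) forces each successive pick to cost $0$, and the estimate is exact. From now on, scale distances so that $\mathrm{OPT}=1$. Then $Y_0=1$, $Y_n=1+C$ and $C\ge1$.

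**Step 2: the second moment.** Given the first $t$ picks, the next agent is uniform among the $m$ waiting agents. By (1), each $x_i$ is at most $Y_t$, and so is their sum. Hence
$$\mathbb E\big[Y_{t+1}^2\mid\text{first }t\text{ picks}\big]
=Y_t^2+\frac1m\sum_i x_i\,(2Y_t+x_i)
\le\Big(1+\frac3m\Big)Y_t^2 .$$
Taking expectations and iterating gives
$$\mathbb E\big[(1+C)^2\big]\le\prod_{m=1}^n\frac{m+3}{m}=\binom{n+3}{3}.$$
Since $C\ge1$, we have $C^2\le(1+C)^2-3$, so
$$\mathbb E[C^2]\le\binom{n+3}{3}-3\le n^3. \tag{2}$$
The slack in the last inequality is $(n-1)(5n^2-n-12)/6$, which is nonnegative for every integer $n\ge1$.

**Step 3: the median.** Call a group *bad* if its average differs from $\mu$ by at least $\varepsilon\mu$. By Chebyshev's inequality, (2) and $\mu\ge1$, a group is bad with probability at most $n^3/(k\varepsilon^2)\le1/4$. The groups are independent, so the number $B$ of bad groups satisfies $\mathbb E[3^B]\le(3/2)^\lambda$.

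The median can fail to be an $\varepsilon$-approximation only if $B\ge\lambda/2$. By Markov's inequality and the choice of $\lambda$,
$$\Pr[B\ge\lambda/2]\le\frac{(3/2)^\lambda}{3^{\lambda/2}}
=\Big(\frac9{16}\Big)^{\lambda/4}
\le\Big(\frac e4\Big)^{\lambda/4}\le\frac\delta2 .$$
This proves Theorem 1. $\blacksquare$

**Remark (all moments).** For real $p\ge1$, convexity gives $(1+u)^p\le1+(2^p-1)u$ for $u\in[0,1]$. Using this in Step 2 with $u=x_i/Y_t$, and undoing the scaling, yields
$$\mathbb E\big[(\mathrm{OPT}+C)^p\big]\le \mathrm{OPT}^p\prod_{m=1}^n\Big(1+\frac{2^p-1}{m}\Big).$$
The case $p=1$ recovers the bound $\mu\le n\cdot\mathrm{OPT}$ of [2].

## 3. An estimator with linearly many samples

Inequality (1) holds for every ordering, so it also applies to orderings drawn non-uniformly. We combine it with sequential importance sampling, in the spirit of Knuth [8].

Compute $\mathrm{OPT}$ once. If it is $0$, the answer is $0$. Otherwise, define a **weighted run** as follows.

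> For $t=0,\dots,n-1$, let $m=n-t$ and let $\bar x_t$ be the average of $x_i$ over the waiting agents. Choose waiting agent $i$ with probability
> $$\frac{Y_t+x_i}{m\,(Y_t+\bar x_t)},$$
> and let her pick as in serial dictatorship. At the end, output
> $$Z=(W-1)\cdot\mathrm{OPT},\qquad\text{where}\quad W=\prod_{t=0}^{n-1}\Big(1+\frac{\bar x_t}{Y_t}\Big).$$

**Theorem 2.** *A weighted run satisfies $\mathbb E[Z]=\mu$, and always $0\le Z\le n\cdot\mathrm{OPT}$. Consequently, for $\varepsilon,\delta\in(0,1]$, the average of*
$$k\ge\frac{8n}{3\varepsilon^2}\ln\frac2\delta$$
*independent weighted runs is an $\varepsilon$-approximation of $\mu$ with probability at least $1-\delta$.*

*Proof.* Scale so that $\mathrm{OPT}=1$. By (1), $\bar x_t/Y_t\le1/m$. Therefore
$$1\le W\le\prod_{m=1}^n\Big(1+\frac1m\Big)=n+1,$$
and so $0\le Z\le n$.

A weighted run produces the ordering $\pi$ with probability
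$$q(\pi)=\prod_{t=0}^{n-1}\frac{Y_{t+1}}{(n-t)(Y_t+\bar x_t)},$$
where all quantities are evaluated along $\pi$. Thus
$$q(\pi)\,W(\pi)=\frac1{n!}\prod_{t=0}^{n-1}\frac{Y_{t+1}}{Y_t}=\frac{1+C(\pi)}{n!}.$$
Summing over $\pi$ gives $\mathbb E[W]=1+\mu$, so $\mathbb E[Z]=\mu$.

We finish with Bernstein's inequality [5]. It states that if $Z$ has mean $\mu$, variance at most $v$, and $|Z-\mu|\le a$, then the average $\bar Z$ of $k$ independent copies satisfies, for $s>0$,
$$\Pr\big[|\bar Z-\mu|\ge s\big]\le2\exp\Big(-\frac{ks^2}{2v+2as/3}\Big).$$
Since $\mu\ge1$, we have $0\le Z\le n\mu$, and hence $\mathbb E[Z^2]\le n\mu^2$. Take $a=n\mu$, $v=n\mu^2$ and $s=\varepsilon\mu$. The failure probability is at most $2\exp(-3k\varepsilon^2/(8n))\le\delta$. $\blacksquare$

**Running time.** Computing $\mathrm{OPT}$ by the Hungarian method and sorting the agents' preference lists takes $O(n^3)$ arithmetic operations. Suppose ties are broken by these lists. During a run, each agent keeps a pointer to her first free item, and the pointers only move forward. A weighted run therefore takes $O(n^2)$ operations, and the whole estimate takes $O(n^3\varepsilon^{-2}\log(2/\delta))$. The same accounting gives $O(n^5\varepsilon^{-2}\log(2/\delta))$ for the algorithm of Theorem 1.

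**Comparison with the value setting.** The paper [3] also treats agents with nonnegative values $v_i(g)$, who each take their most valuable free item. It proves the sample bound $\frac{8n}{3\varepsilon^2}\ln\frac2\delta$ for estimating the expectation of the total value $S$ by averaging ordinary RSD runs. Each agent is first with probability $1/n$, so
$$0\le S\le\sum_i\max_g v_i(g)\le n\,\mathbb E[S].$$
The Bernstein calculation above therefore gives that result too; this is essentially the argument of [3]. Theorem 2 shows that weighted runs estimate the metric cost with the same number of samples.
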